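\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Stationary harmonic functions in the plane]
      {Uniqueness of the corrector and stationary harmonic functions for random conductances in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random conductance model, Stationary harmonic function, Corrector, Percolation}
\subjclass[2020]{Primary 60K37; Secondary 31C20, 60G10}

\begin{abstract}
We study harmonic functions on planar random networks whose increments are stationary, but not necessarily integrable.
We prove that on any connected stationary planar network they span at most two dimensions modulo constants.
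We apply this to ergodic conductances on $\Z^2$ that are integrable together with their inverses, and to supercritical i.i.d.\ conductances of arbitrary law, including percolation.
In these models every such function is a linear combination of the harmonic coordinates, and every stationary harmonic function is constant.
Examples show that neither of the two moment conditions can be lowered.
\end{abstract}

\maketitle

\section{Introduction}
A random harmonic function is called stationary if its law is invariant under translations.
Levine, Murugan, Peres and Ugurcan \cite{LMPU} asked when such a function must be constant.
The question is easy for integrable functions and delicate in general: for instance, there are nonconstant stationary harmonic functions on $\R^2$ \cite{Wei}.
On $\Z^2$ and on periodic planar graphs there are none, by the Liouville theorems of \cite{BLMS} and \cite{BCG}.
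Recently Bou-Rabee \cite{BR} proved the same for periodic networks in every dimension, and he also treated random conductances.
On $\Z^2$, stationary harmonic functions are constant if the conductances are uniformly elliptic, and need not be if the conductances are bounded on one side only \cite[Theorem 1.5]{BR}.
In higher dimensions even uniform ellipticity is not enough \cite[Theorem 1.6]{BR}.

These results leave open the standard degenerate models in the plane, in particular the supercritical percolation cluster and conductances under moment conditions.
A related question concerns the corrector, which is the basic tool in the proofs of invariance principles \cite{KV,BB,MP,BP,ABDH}.
It produces harmonic coordinates, whose increments are stationary, and one would like to know whether there are other harmonic functions with stationary increments.
There are none with square integrable increments in uniformly elliptic environments \cite{BS}, and none of linear growth on percolation clusters \cite{BDKY}; see \cite{AD} for polynomial growth.
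Stationarity by itself gives neither a moment bound nor a growth bound.
In this paper we answer both questions in the plane, with no such bound on the function and under optimal moment conditions on the conductances.

Let us fix the setting.
Let $a(x,y)=a(y,x) \in [0,\infty)$ be random conductances on the nearest neighbor edges of $\Z^2$.
Their law $\P$ is stationary and ergodic under the shifts $(T_x)_{x \in \Z^2}$, and we assume \emph{one} of the following:
\begin{itemize}
 \item[\bf (A1)] The conductances are positive, and $\E[a(e)]<\infty$ and $\E[a(e)^{-1}]<\infty$ for every edge $e$.
 \item[\bf (A2)] The conductances are i.i.d., and $\P(a(e)>0)>1/2$.
\end{itemize}
In both cases the edges of positive conductance form a unique infinite cluster $\cC$.
A function $h$ on $\cC$ is \textit{harmonic} if
\begin{align*}
 \sum_{y \sim x} a(x,y) \nabla h(x,y)=0,\qquad x \in \cC,
\end{align*}
where $\nabla h(x,y):=h(y)-h(x)$.
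We allow $h$ to depend on randomness other than $a$.
When we speak of the laws of $h$ and $\nabla h$, we set them equal to zero off the vertices and the edges of $\cC$, respectively.
Let $\Phi (x)=x+\chi (x) \in \R^2$ be the harmonic coordinates, where $\chi$ is the corrector constructed in Section \ref{sect:corrector}.
Our main result is the following.

\begin{thm} \label{thm:main}
Assume (A1) or (A2), and let $h$ be a random harmonic function on $\cC$.
\begin{enumerate}
 \item If the pair $(a,\nabla h)$ is stationary, then there is a shift-invariant random vector $\xi \in \R^2$ such that, almost surely, $h-\xi \cdot \Phi$ is constant on $\cC$.
 \item If the pair $(a,h)$ is stationary, then $h$ is almost surely constant on $\cC$.
\end{enumerate}
\end{thm}

Neither exponent in (A1) can be lowered, even if the other condition is replaced by boundedness.

\begin{thm} \label{thm:sharp}
For each of the two properties below, there is a stationary ergodic pair $(a,h)$ on $\Z^2$ that has this property and in which $h$ is harmonic and nonconstant:
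\begin{enumerate}
 \item $0<a \leq 1$, and $\E[a(e)^{-q}]<\infty$ for all $0<q<1$ and all edges $e$;
 \item $1 \leq a<\infty$, and $\E[a(e)^{q}]<\infty$ for all $0<q<1$ and all edges $e$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} rests on a dimension bound that requires no ellipticity and no reversibility.
A \textit{stationary plane network} is a random loopless graph $G$, drawn in $\R^2$ with polygonal edges and without crossings, together with a weight $\omega (e)>0$ on each directed edge.
We require that every bounded set meets finitely many vertices and edges, that the law of $(G,\omega)$ is invariant under $\Z^2$, and that the sum of the degrees of the vertices in $[0,1)^2$ has finite mean.
A function $\Psi$ on the vertices is harmonic if $\sum_e \omega (e) \nabla \Psi (e)=0$ at every vertex, the sum being over the edges leaving that vertex.

\begin{thm} \label{thm:dim}
Let $(G,\omega)$ be a stationary plane network, and let $\Psi$ be a random $\R^n$-valued harmonic function such that $(G,\omega,\nabla \Psi)$ is stationary.
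Then, almost surely, $\Psi$ maps each connected component of $G$ into an affine subspace of dimension at most two.
\end{thm}

Thus, once two linearly independent harmonic functions with stationary increments are known on a connected planar network, there are no others.
This applies, for example, to the harmonic deformation of the planar Poisson--Delaunay triangulation constructed in \cite{FGG}.
Our method is two-dimensional, and it does not decide whether Theorem \ref{thm:main} holds for percolation clusters in higher dimensions.

\medskip
\paragraph{\bf Comments on the proof}
We never estimate the size of $h$.
We adjoin it to the harmonic coordinates and study the map $\Psi=(\Phi,h)$ into $\R^3$.
By Euler's formula, the number of saddles of a harmonic function in a box is bounded in terms of the boundary of the box.
Hence no linear combination of the components of $\Psi$ has a saddle, and this forces the image of $\Psi$ to be flat.

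Several ingredients come from earlier work.
We use the index count in the form given by Gortler, Gotsman and Thurston \cite{GGT} in their proof of Tutte's theorem \cite{Tut} and of its version on the torus; see \cite{AN} for a continuum counterpart.
The comparison of volume with boundary is that of Burton and Keane \cite{BK}.
Bou-Rabee \cite{BR} proves a version of the absence of saddles for a stationary $h$, and combines it with elliptic regularity, which is where he needs uniform ellipticity.
He also reports that an earlier, unpublished proof of his planar theorem used the corrector.
We exclude saddles for all linear combinations at once, and this replaces regularity theory.
The main difficulty is degeneracy: $\Psi$ could a priori collapse infinite parts of the graph onto lines or points.
We deal with it by applying the index count to two auxiliary graphs.

\medskip
\paragraph{\bf Organization of the paper}
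Section \ref{sect:corrector} constructs the corrector and shows that the two harmonic coordinates are linearly independent.
In Section \ref{sect:proof} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:dim}, and then prove the latter.
Section \ref{sect:sharp} contains the examples of Theorem \ref{thm:sharp}.

Throughout, $e_1,e_2$ are the unit coordinate vectors and $B(x,n):=\{ y \in \Z^2;|y-x|_\infty \leq n \}$.
The letters $c$ and $C$, when they denote constants, are positive and may change from line to line.

\section{Corrector} \label{sect:corrector}
A \textit{stationary field} is a measurable function $\theta (x,y)=\theta (a;x,y)$ on directed edges such that $\theta (y,x)=-\theta (x,y)$ and $\theta (a;x+z,y+z)=\theta (T_za;x,y)$.
It is \textit{divergence free} if $\sum_{y \sim x} \theta (x,y)=0$ for all $x$.
We write
\begin{align*}
 \langle \theta ,J \rangle :=\E \Bigl[ \sum_{k=1}^2 \theta (0,e_k)J(0,e_k) \Bigr] ,\qquad
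 Df(x,y):=f(T_ya)-f(T_xa).
\end{align*}
By stationarity,
\begin{align}
 \langle Df,J \rangle =-\E \Bigl[ f \sum_{y \sim 0} J(0,y) \Bigr]
 \label{eq:parts}
\end{align}
whenever $fJ(0,y)$ is integrable for each $y \sim 0$.

\begin{prop} \label{prop:corrector}
Assume (A1) or (A2).
There is a function $\Phi=(\Phi_1,\Phi_2):\cC \to \R^2$, determined by $a$ up to an additive constant, with the following properties:
\begin{enumerate}
 \item (Shift invariance) $\nabla \Phi_1$ and $\nabla \Phi_2$ are stationary fields.
 \item (Harmonicity) Almost surely, $\Phi$ is harmonic on $\cC$.
 \item (Normalization) There are integrable, divergence free stationary fields $J^1,J^2$, vanishing off the edges of $\cC$, such that the products $\nabla \Phi_i\,J^j$ are integrable and $\langle \nabla \Phi_i,J^j \rangle =\delta_{ij}$.
 \item (Nondegeneracy) Almost surely, there is no $\xi \in \R^2 \setminus \{ 0 \}$ for which $\xi \cdot \Phi$ is constant on $\cC$.
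\end{enumerate}
\end{prop}

The corrector is $\chi (x):=\Phi (x)-x$.
Its construction by orthogonal projection is classical; see \cite{MP,BP} for bounded conductances and the survey \cite{Bis}.
We give the details because (A2) allows arbitrary tails, and because we need the fields $J^j$.

\begin{lem} \label{lem:fields}
There are stationary fields $\theta^1,\theta^2,J^1,J^2$ with $\langle \theta^i,J^j \rangle =\delta_{ij}$ such that the following holds.
Each $\theta^i$ sums to zero along closed walks and satisfies $\langle \theta^i,a\theta^i \rangle <\infty$.
Each $J^j$ is integrable and divergence free, vanishes off the edges of $\cC$, and satisfies $\langle J^j,J^j/a \rangle <\infty$ (with $0/0:=0$).
\end{lem}
\begin{proof}
Under (A1), take $\theta^i(x,y)=J^i(x,y)=(y-x) \cdot e_i$.

Assume (A2), and choose $K$ with $\P (a(e)>K) \leq 1/10$.
By counting paths, the clusters formed by the edges with $a>K$ have diameters with exponential tails.
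Let $\mu (x)$ be the lexicographically smallest vertex in the cluster of $x$, and put
\begin{align*}
 \theta^i(x,y):=(\mu (y)-\mu (x)) \cdot e_i=(y-x) \cdot e_i+Dg_i(x,y),
\end{align*}
where $g_i:=\mu (0) \cdot e_i \in L^2(\P)$.
This field is square integrable and vanishes where $a>K$, so $\langle \theta^i,a\theta^i \rangle <\infty$.

Next choose $\epsilon >0$ with $\P (a(e) \geq \epsilon )>1/2$.
Call an edge open if $a(e) \geq \epsilon$, and let $\cC_\epsilon \subset \cC$ be the infinite open cluster.
Let $R(x)$ be the least $n \geq 3$ such that $B(x,n-2)$ meets $\cC_\epsilon$ and an open circuit in $B(x,2n) \setminus B(x,n)$ surrounds $B(x,n)$.
If $n$ fails to have these properties, then a dual path of closed edges surrounds $B(x,n-2)$ or crosses the annulus.
The dual percolation is subcritical, so the radius of its clusters has an exponential tail \cite[Theorems 5.4 and 11.11]{Gri}.
Hence $\P (R(x)>n) \leq Ce^{-cn}$.

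Let $\pi (x)$ be a vertex of $\cC_\epsilon$ closest to $x$ in the norm $|\cdot|_\infty$.
Both $\pi (x)$ and $\pi (x+e_j)$ lie in $B(x,R(x))$ and are connected to the circuit.
They are therefore joined by a self-avoiding open path $\gamma_x^j$ in $B(x,2R(x))$.
We make these choices by translation invariant rules, and let $J^j$ be the sum over $x \in \Z^2$ of the unit flows along $\gamma_x^j$.
By Minkowski's inequality,
\begin{align*}
 \| J^j(0,e_k) \|_{L^2(\P)} \leq \sum_{x \in \Z^2} \P (2R(x) \geq |x|_\infty )^{1/2}<\infty .
\end{align*}
Since $a \geq \epsilon$ on the support of $J^j$, we get $\langle J^j,J^j/a \rangle <\infty$.
The field $J^j$ is divergence free because $\gamma^j_{x+e_j}$ starts where $\gamma^j_x$ ends.
By stationarity,
\begin{align*}
 \E [J^j(0,e_i)]=\E [(\pi (e_j)-\pi (0)) \cdot e_i]=\delta_{ij}.
\end{align*}
Finally, $\langle Dg_i,J^j \rangle =0$ by \eqref{eq:parts}, and so $\langle \theta^i,J^j \rangle =\delta_{ij}$.
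\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corrector}]
Let $\mathcal{H}$ be the Hilbert space of stationary fields on the edges of positive conductance, with squared norm $\langle \theta ,a\theta \rangle$.
Let $\mathcal{D}$ be the space of bounded functions $f$ that vanish outside $\{ \sum_{y \sim 0} a(0,y) \leq L \}$ for some $L=L(f)$.
For such $f$ we have $a \leq L$ wherever $Df \neq 0$, so $Df \in \mathcal{H}$.
Define $\varphi^i$ to be $\theta^i$ minus its orthogonal projection onto the closure of $\{ Df;f \in \mathcal{D} \}$.

Convergence in $\mathcal{H}$ implies almost sure convergence along a subsequence on every edge of positive conductance.
Hence $\varphi^i$ sums to zero along closed walks in $\cC$, and on $\cC$ it equals $\nabla \Phi_i$ for a function $\Phi_i$.
This gives (1).
For $f \in \mathcal{D}$, orthogonality and \eqref{eq:parts} give
\begin{align*}
 \E \Bigl[ f\sum_{y \sim 0} a(0,y)\varphi^i(0,y) \Bigr] =0,
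\end{align*}
which proves (2).

By the Cauchy--Schwarz inequality, $\theta J^j$ is integrable for $\theta \in \mathcal{H}$, and $\theta \mapsto \langle \theta ,J^j \rangle$ is continuous on $\mathcal{H}$.
By \eqref{eq:parts} this functional vanishes on $Df$ for $f \in \mathcal{D}$.
Thus $\langle \varphi^i,J^j \rangle =\langle \theta^i,J^j \rangle$, which is (3).

The vectors $\xi$ for which $\xi \cdot \Phi$ is constant form a shift-invariant subspace of $\R^2$.
By ergodicity this subspace is deterministic, and by (3) it is trivial.
\end{proof}

\section{Proof of main result} \label{sect:proof}
We begin with the deduction of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:dim}]
(1) Since $\nabla \Phi$ is a stationary field, Theorem \ref{thm:dim} applies to $G=\cC$, $\omega=a$ and $\Psi=(\Phi,h)$.
Almost surely, therefore, some nontrivial linear combination of $\Phi_1,\Phi_2,h$ is constant on $\cC$.
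By (4) of Proposition \ref{prop:corrector}, the coefficient of $h$ is nonzero, and there is exactly one $\xi$ with $\nabla h=\xi \cdot \nabla \Phi$.
By uniqueness, $\xi$ is a measurable shift-invariant function of $(a,\nabla h)$.

(2) Let $\xi$ be as in (1).
Fix $j$ and $M>0$, and put $W:=\xi_j \one_{\{ |\xi| \leq M \}}$.
Let $h_L$ be $h$ truncated at $\pm L$.
The function $Wh_L$ is bounded and jointly stationary with $a$, so the computation in \eqref{eq:parts} gives
\begin{align*}
 \E \Bigl[ W\sum_{k=1}^2 \nabla h_L(0,e_k)J^j(0,e_k) \Bigr] =0.
\end{align*}
Since $|\nabla h_L| \leq |\nabla h| \leq |\xi|\,|\nabla \Phi|$ on $\cC$, we may let $L \to \infty$ by dominated convergence.
We obtain $\sum_i \E [W\xi_iF_i]=0$, where $F_i:=\sum_k \nabla \Phi_i(0,e_k)J^j(0,e_k)$.
Now $F_i$ is an integrable function of the ergodic environment $a$.
By the ergodic theorem, its conditional expectation given the shift-invariant events of $(a,h)$ is its mean $\delta_{ij}$.
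Hence $\E [\xi_j^2 \one_{\{ |\xi| \leq M \}}]=0$ for all $j$ and $M$, and $\xi=0$.
\end{proof}

We turn to Theorem \ref{thm:dim}.
Let $H$ be the subgraph of $G$ formed by the edges with $\nabla \Psi \neq 0$ and their endpoints.
For a vertex $x$ of $H$, let $V_x \subset \R^n$ be the span of the vectors $\nabla \Psi (e)$ over the edges $e$ leaving $x$.
Call $x$ \textit{linear} if $\dim V_x=1$ and \textit{planar} if $\dim V_x \geq 2$.
The theorem follows from the two statements below, which we shall prove to hold almost surely:
\begin{itemize}
 \item[\bf (P)] If a component of $G$ contains a planar vertex, then its image under $\Psi$ lies in an affine plane.
 \item[\bf (L)] If a component of $G$ contains no planar vertex, then its image under $\Psi$ lies in an affine line.
\end{itemize}

We shall count saddles in three different graphs, so we formulate the count abstractly.
A \textit{balanced map} is a random loopless multigraph $\Gamma$ without isolated vertices, whose vertex set is a locally finite subset of $\R^2$.
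It is equipped with a cyclic order of the edges at each vertex, and with a nonzero vector $y(e) \in \R^n$ on each directed edge, which changes sign when $e$ is reversed.
We require the following:
\begin{itemize}
 \item[(a)] Every finite subgraph can be drawn in the plane without crossings, consistently with the cyclic orders.
 \item[(b)] The vectors $y(e)$ sum to zero along every closed walk.
 \item[(c)] At every vertex, some linear combination of the outgoing vectors with all coefficients positive is zero.
 \item[(d)] The law of these data is invariant under $\Z^2$, and the sum of the degrees of the vertices in $[0,1)^2$ has finite mean.
\end{itemize}
By harmonicity, $H$ with $y=\nabla \Psi$ is a balanced map.

A \textit{corner} at $x$ is a pair $(e,e')$ of edges leaving $x$ such that $e'$ follows $e$ in the cyclic order.
A \textit{facial walk} passes through this corner by arriving along the reversal of $e$ and leaving along $e'$.
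Its \textit{steps} before and after the corner are thus $-y(e)$ and $y(e')$.
Each corner and each directed edge belongs to exactly one facial walk, which is either closed or doubly infinite.
We say that a cyclic sequence of vectors \textit{alternates} if, for some $u \in \R^n$, the scalar products of $u$ with four of its terms, taken in cyclic order, have the strict signs $+,-,+,-$.

\begin{lem} \label{lem:index}
For a balanced map, the following holds almost surely:
\begin{enumerate}
 \item The sequence of outgoing vectors at a vertex never alternates.
 \item The sequence of steps of a closed facial walk never alternates.
 \item All steps of an infinite facial walk are positive multiples of one another.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $n=1$.
Call a corner $(e,e')$ a \textit{switch} if $y(e)y(e')<0$, and a \textit{turn} otherwise.
The turns are exactly the corners at which the steps of the facial walk change sign.
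Let $s(x)$ be the number of switches at a vertex $x$, and $t(f)$ the number of turns on a facial walk $f$.
Call a corner \textit{bad} if it is a switch at a vertex with $s \geq 4$, or a turn on a facial walk that is infinite or has $t \geq 4$.
It suffices to show that there are no bad corners.

Let $\Gamma_N$ be the subgraph induced by the vertices in $[0,N)^2$.
Let $\partial_N$ be the set of its vertices that have a neighbor outside $[0,N)^2$, and let $D_N$ be the sum of their degrees in $\Gamma$.
For every $r \geq 1$, (d) gives
\begin{align*}
 \E [D_N] \leq N^2\,\E \Bigl[ \sum_{x \in [0,1)^2} \deg (x) \one_{\{ x \text{ has a neighbor at distance}>r \}} \Bigr] +CrN.
\end{align*}
By dominated convergence, $\E [D_N]=o(N^2)$.

Define the corners and facial walks of $\Gamma_N$ from the induced cyclic orders, and let $s_N,t_N$ be the corresponding counts.
Consider a component of $\Gamma_N$ with $V$ vertices, $E \geq 1$ edges and $F$ facial walks.
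Each of its $2E$ corners is either a switch or a turn, so Euler's formula yields
\begin{align*}
 \sum_x (s_N(x)-2)+\sum_f (t_N(f)-2)=2E-2V-2F=-4.
\end{align*}
We have $t_N(f) \geq 2$ by (b), and $s_N(x)=s(x) \geq 2$ for $x \notin \partial_N$ by (c).
Summing over the components, we obtain
\begin{align}
 \sum_{x \notin \partial_N} (s(x)-2)+\sum_f (t_N(f)-2) \leq 2D_N,
 \label{eq:euler}
\end{align}
where all terms on the left are nonnegative.

The facial walks of $\Gamma_N$ that avoid $\partial_N$ are facial walks of $\Gamma$.
At most $D_N$ facial walks of $\Gamma_N$ visit $\partial_N$, and each of them has $(t_N(f)-2)+2$ turns.
There are at most $D_N$ corners of $\Gamma$ at vertices of $\partial_N$.
Since $k \leq 2(k-2)$ for $k \geq 4$, it follows from \eqref{eq:euler} that the number of bad corners in $[0,N)^2$ is at most $4D_N+2D_N+D_N$.
By stationarity, the expected number of bad corners in $[0,1)^2$ is at most $7\E [D_N]/N^2$, and hence it is zero.

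Now let $n$ be arbitrary.
By Fubini's theorem, Lebesgue almost every $u \in \R^n$ has the property that, almost surely, $u \cdot y(e) \neq 0$ for all $e$.
Choose a countable dense set of such $u$, and apply the scalar case to each $u \cdot y$.
A violation of (1), (2) or (3) is witnessed by finitely many strict inequalities for some vector $u$.
It would therefore be witnessed by a member of the dense set, which is impossible.
\end{proof}

The next lemma is a discrete form of the equality case in Fenchel's theorem on the total curvature of closed curves.

\begin{lem} \label{lem:fenchel}
Let $y_1,\dots,y_k$ be a cyclic sequence of nonzero vectors that does not alternate, and suppose that $\sum_i \lambda_iy_i=0$ with all $\lambda_i>0$.
If their span has dimension at least two, then it has dimension exactly two, and no two consecutive vectors are negative multiples of each other.
\end{lem}
\begin{proof}
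Suppose that there are $u_0,u_1$ such that $u_1 \cdot y_1>0>u_1 \cdot y_2$, while $u_0$ is orthogonal to $y_1$ and $y_2$ but not to all the $y_i$.
The linear relation shows that $u_0 \cdot y_i$ takes both signs.
Replacing $u_0$ by $-u_0$ if necessary, we find $3 \leq i<j \leq k$ with $u_0 \cdot y_i>0>u_0 \cdot y_j$.
For small $\epsilon >0$, the vector $u_0+\epsilon u_1$ then makes $y_1,y_2,y_i,y_j$ alternate.
So no such $u_0,u_1$ exist, and the same holds for any other consecutive pair.

If $y_2$ were a negative multiple of $y_1$, then such $u_0,u_1$ would exist, because the span is not a line.
This proves the last claim.
The vectors are not all positive multiples of one another, so some consecutive pair, say $y_1,y_2$, is linearly independent.
If the span had dimension three or more, then $u_0,u_1$ would again exist.
\end{proof}

\begin{prop} \label{prop:P}
Almost surely, statement (P) holds.
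\end{prop}
\begin{proof}
Call a corner $(e,e')$ of $H$ \textit{proper} if $\nabla \Psi (e)$ and $\nabla \Psi (e')$ are linearly independent.
Call it \textit{flat} if they are negative multiples of each other, and \textit{sharp} if they are positive multiples.
By Lemmas \ref{lem:index}(1) and \ref{lem:fenchel}, a planar vertex $x$ has $\dim V_x=2$ and has no flat corner.
It therefore has proper corners.
A linear vertex has none.

Let $f$ be a facial walk of $H$ that contains a proper corner.
By Lemma \ref{lem:index}(3), $f$ is closed.
By Lemmas \ref{lem:index}(2) and \ref{lem:fenchel}, its steps span a plane and it has no sharp corner.
This plane equals $V_x$ for every vertex $x$ at which $f$ has a proper corner.
The proper corners cut $f$ into paths, which we call \textit{sides}.
All corners inside a side are flat, so the steps of a side are positive multiples of one another.
In particular, the two ends of a side are planar vertices with different values of $\Psi$.

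We define a new graph $\Gamma$.
Its vertices are the planar vertices, and it has one edge for each side of each such walk $f$, joining the two ends of that side.
The vector $y$ on this edge is the increment of $\Psi$.
We draw the edge alongside its side, displaced slightly into the face of $H$ that $f$ borders.
Each directed edge and each corner of $H$ lies on only one facial walk.
Hence these arcs can be drawn without crossings, and every bounded set meets finitely many of them.
We draw each arc so close to its side that it meets only those vertices and edges of $G$ that lie on the side or have an endpoint on it.

A proper corner $(e,e')$ of $H$ at $x$ gives two consecutive edges of $\Gamma$ at $x$.
Their outgoing vectors are positive multiples of $\nabla \Psi (e)$ and $\nabla \Psi (e')$, and we call the corner between them \textit{old}.
The other corners of $\Gamma$ are \textit{new}.
Between two successive proper corners at $x$, the graph $H$ has only sharp corners.
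This has two consequences.
First, the outgoing vectors of $\Gamma$ and of $H$ at $x$ generate the same set of rays, so (c) holds for $\Gamma$.
Conditions (a), (b) and (d) are clear, as degrees are at most doubled, and thus $\Gamma$ is a balanced map.
Second, the two outgoing vectors at a new corner are positive multiples of each other.

A facial walk of $\Gamma$ through an old corner follows the corresponding facial walk of $H$, so it is closed.
A facial walk through a new corner has two successive steps in opposite directions, so it is closed by Lemma \ref{lem:index}(3).
Therefore all facial walks of $\Gamma$ are closed.

Fix a planar vertex $x_0$.
Let $\Gamma_0$ be its component in $\Gamma$, and let $S$ be the set of vertices of $G$ lying on the sides that correspond to edges of $\Gamma_0$.
Neighbors in $\Gamma$ are proper corners of a common facial walk of $H$, so $V_x=V_{x_0}$ for all $x \in \Gamma_0$.
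It follows that
\begin{align}
 \Psi (S) \subset \Psi (x_0)+V_{x_0}.
 \label{eq:plane}
\end{align}

By (c), a generic linear functional of $\Psi$ has no local maximum on $\Gamma_0$.
Hence $\Gamma_0$ is infinite, and its drawing is unbounded.
We claim that every face of this drawing is bounded.
Indeed, a face borders some facial walk, which is closed.
Follow this walk closely by a simple closed curve inside the face.
Being connected and unbounded, $\Gamma_0$ lies outside the curve.
So the face consists of the closed region bounded by the curve and the thin strip between the curve and the walk, which proves the claim.

A component of $G \setminus S$ does not meet the drawing of $\Gamma_0$.
It thus lies in one face, and is finite.
Let $u$ be orthogonal to $V_{x_0}$.
The harmonic function $u \cdot (\Psi -\Psi (x_0))$ vanishes on $S$ by \eqref{eq:plane}.
By the maximum principle it vanishes on each component of $G \setminus S$ adjacent to $S$.
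Hence $\Psi$ maps the whole component of $x_0$ in $G$ into $\Psi (x_0)+V_{x_0}$.
\end{proof}

\begin{prop} \label{prop:L}
Almost surely, statement (L) holds.
\end{prop}
\begin{proof}
Call a self-avoiding path in $G$ a \textit{link} if its edges and inner vertices are not in $H$, and its ends are linear vertices $x,x'$ with $V_x \neq V_{x'}$.
Note that $\Psi$ is constant on a link.

Consider a component of $G$ with no planar vertex.
If the line $V_x$ is the same for all vertices $x$ of $H$ in this component, then (L) holds for it.
Otherwise, take a shortest path in $G$ between two vertices with different lines.
This path is a link, because neighbors in $H$ have the same line.
So it is enough to show that there are almost surely no links.

Suppose that, for some $r$, links with at most $r$ edges exist with positive probability.
Each of them shares a vertex with only finitely many others.
Give them independent uniform labels, and keep a link if its label exceeds the labels of all other such links that meet it.
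The kept links form a stationary vertex-disjoint family, which is nonempty with positive probability.
Add them to $H$, and contract each to a single vertex, placed at its lexicographically smaller end.
The result is a balanced map.
Indeed, contraction preserves (a), it preserves (b) and (c) because $\Psi$ is constant on links, and by stationarity it does not change the expected number of directed edges per unit square.

At the vertex obtained from a link with ends $x,x'$, the cyclic order lists first the edges of $H$ at $x$ and then those at $x'$.
By (c), the first group contains a vector $y_1$ and, later, a negative multiple $y_2$ of it.
The second group likewise contains $y_3$ and, later, a negative multiple $y_4$.
Since $V_x \neq V_{x'}$, there is $u$ with $u \cdot y_1>0$ and $u \cdot y_3>0$.
Then $y_1,y_2,y_3,y_4$ alternate, which contradicts Lemma \ref{lem:index}(1).
\end{proof}

This completes the proofs of Theorems \ref{thm:dim} and \ref{thm:main}.

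\section{Optimality of the moment conditions} \label{sect:sharp}
Both examples of Theorem \ref{thm:sharp} are hierarchical.
A block of each level is filled almost entirely by exact copies of the block of the previous level, and the large values of $h$ are confined to the corridors between the copies.
Put
\begin{align*}
 m_k:=2^{k+1}+1,\qquad \ell_0:=1,\qquad w_k:=\lceil \ell_k/m_k \rceil ,\\
 \ell_{k+1}:=m_k\ell_k+b(m_k+1)w_k,
\end{align*}
where $b=1$ in the first example and $b=2$ in the second.
Then $\ell_k \geq 2^{k(k+1)/2}$ and $\ell_{k+1} \leq (1+3/m_k+3/\ell_k)m_k\ell_k$.
It follows that $\log \ell_{k+1} \leq Cm_k$ and that, for all $A,\delta >0$,
\begin{align}
 \prod_{k \geq 0} \frac{m_k\ell_k}{\ell_{k+1}}>0,\qquad
 \sum_{k \geq 0} m_k^A\,\ell_{k+1}^{-\delta}<\infty .
 \label{eq:scales}
\end{align}

A \textit{$k$-block} will be a lattice square of side $\ell_k$, with a function $h_k$ that is harmonic at its interior vertices for given positive conductances.
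The side is counted in vertices in the first example and in edges in the second.

\begin{lem} \label{lem:limit}
Fix $\sigma \in \{ -1,1 \}$.
Suppose that there are $k$-blocks, $k \geq 0$, with $h_k$ nonconstant for some $k$, such that for every $k$:
\begin{enumerate}
 \item The $(k+1)$-block contains $m_k^2$ translated, and possibly reflected, copies of the $k$-block with disjoint interiors.
       The copies carry the same values of the function and the same conductances as the $k$-block.
 \item Every conductance of the $(k+1)$-block that is not inherited from these copies equals one, except on at most $Cm_k\ell_{k+1}$ edges, where $1 \leq a^\sigma \leq Cm_k^6\ell_{k+1}$.
\end{enumerate}
Then there is a stationary ergodic pair $(a,h)$ on $\Z^2$ such that $h$ is harmonic and nonconstant, $1 \leq a^\sigma<\infty$, and $\E [a(e)^{\sigma q}]<\infty$ for all $0<q<1$ and all edges $e$.
\end{lem}
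\begin{proof}
View the $n$-block from a uniformly chosen vertex, and fix $r \geq 1$.
By the first part of \eqref{eq:scales}, this vertex lies in a copy of the $k$-block, at distance more than $r$ from its boundary, with a probability that tends to one as $k \to \infty$, uniformly in $n \geq k$.
On this event the configuration $(a,h)$ within distance $r$ belongs to a finite set that does not depend on $n$.
Hence, along a subsequence of $n$, the law of the configuration in every finite window converges in total variation.

The limit is stationary, $h$ is harmonic, and $1 \leq a^\sigma<\infty$.
For each fixed $k$, the copies of the $k$-block have density bounded below, so $h$ is nonconstant with positive probability.
The $n$-block contains at most $(\ell_n/\ell_{k+1})^2$ copies of the $(k+1)$-block.
Therefore Fatou's lemma and \eqref{eq:scales} give
\begin{align*}
 \E [a(e)^{\sigma q}] \leq C+C\sum_{k \geq 0} \frac{m_k}{\ell_{k+1}} \bigl( m_k^6\ell_{k+1} \bigr)^q<\infty ,\qquad 0<q<1.
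\end{align*}
Almost every ergodic component has finite moments for all rational $q \in (0,1)$, and we choose one in which $h$ is nonconstant.
\end{proof}

In the two constructions we write $m,\ell,w$ for $m_k,\ell_k,w_k$, and a prime marks the quantities of level $k+1$.
Currents flow from high to low values of $h$, and constants do not depend on $k$.

\begin{prop} \label{prop:small}
Blocks as in Lemma \ref{lem:limit} exist for $\sigma=-1$.
\end{prop}
\begin{proof}
The $k$-block has $\ell_k \times \ell_k$ vertices, and $4\ell_k$ external edges join it to the rest of the lattice.
We prescribe a current $j_k>0$ on each external edge, directed inward on the top and right sides and outward on the bottom and left sides.
We require Kirchhoff's node law at every vertex of the block, these currents included.
Put $M_k:=\max |h_k|$.
The $0$-block is a single vertex, with $h_0=0$ and $j_0=1$.

To build the next block, arrange $m \times m$ copies of the $k$-block, separated and surrounded by corridors of width $w$.
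Number the vertical corridors $0,\dots,m$ from the left, and the horizontal corridors $0,\dots,m$ from the bottom.
The corridors consist of $w \times w$ crossings and of $w \times \ell$ segments between them.
We divide them into two sets $U^+$ and $U^-$.
A segment belongs to $U^+$ if its corridor has an odd number, and to $U^-$ otherwise.
A crossing in the vertical corridor $m$ belongs to $U^+$, and a crossing in the vertical corridor $0$ belongs to $U^-$.
Any other crossing belongs to $U^+$ if its horizontal corridor has an odd number, and to $U^-$ otherwise.

Since $m$ is odd, the vertical corridor $m$ lies in $U^+$, the vertical corridor $0$ lies in $U^-$, and both sets are connected.
Each copy has one horizontal and one vertical side facing $U^+$.
We reflect it so that these are the sides through which the current enters.

Call an edge exceptional if it joins a copy to a corridor, or $U^+$ to $U^-$.
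There are $4m^2\ell$ edges of the first kind and $n_0 \leq 4w(m+1)^2$ of the second, so at most $Cm\ell'$ in all.
On each of them we prescribe the current $j=j_k$, directed out of $U^+$ or into $U^-$.
The external edges of the new block bring a net current $2(\ell'-w)j'$ into $U^+$, and take the same net current out of $U^-$.
We define $j'$ by
\begin{align*}
 2(\ell'-w)j'=(2m^2\ell +n_0)j,
\end{align*}
so that the total prescribed current into each of $U^+$ and $U^-$ is zero.
Since $m\ell \leq \ell'-w \leq 2m\ell$, we have $j \leq j' \leq Cmj$.

Give conductance one to the edges inside $U^+$ and inside $U^-$.
On each of these two sets, Kirchhoff's law with the prescribed currents determines $h_{k+1}$ up to a constant.
Let us bound its oscillation.
The prescribed currents are a sum of point-to-point currents of total strength at most $2\ell'j'$.
The voltage of a unit current from $x$ to $y$ has oscillation equal to the effective resistance between $x$ and $y$.
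Recall that effective resistance is a metric, and that it is at most $C\log (w+1)$ between any two vertices of a $w \times w$ grid; see \cite[Chapter 2]{LP}.
Each of $U^\pm$ is a connected union of at most $Cm^3$ such grids, and $\log \ell' \leq Cm$.
Hence the oscillation is at most $Cm^4\ell'j'$.

Fix the two constants by
\begin{align*}
 \min_{U^+} h_{k+1}=M+j,\qquad \max_{U^-} h_{k+1}=-M-j.
\end{align*}
Then $M' \leq M+j+Cm^4\ell'j'$.
Since $\ell_kj_k$ grows at least geometrically, summation gives
\begin{align*}
 M' \leq Cm^4\ell'j' \leq Cm^5\ell'j.
\end{align*}
Across each exceptional edge, $h_{k+1}$ drops in the direction of the prescribed current by an amount between $j$ and $2M'$.
We define the conductance of the edge to be $j$ divided by this drop.
The edge then carries the prescribed current, and $1 \leq a^{-1} \leq Cm^5\ell'$.
Thus Kirchhoff's law holds at every vertex of the new block, and $h_{k+1}$ is not constant.
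\end{proof}

\begin{prop} \label{prop:large}
Blocks as in Lemma \ref{lem:limit} exist for $\sigma=1$.
\end{prop}
\begin{proof}
The $k$-block is now $\{ 0,\dots,\ell_k \}^2$, and on its boundary
\begin{align}
 h_k(x)=M_k\,\frac{x_1+x_2-\ell_k}{\ell_k}.
 \label{eq:boundary}
\end{align}
Here $M_0:=1$ and $M':=2m^2(m+3)M$.
Conductances are assigned only to the edges that do not lie in the boundary.
Let $F_k$ be the sum of $a|\nabla h_k|$ over those of them that have an endpoint on the boundary.
The $0$-block is a unit square, and $F_0=0$.
Note that $\ell' \leq 2m^2w$.

In $[0,\ell']^2$ we draw the boundary and the following lines:
\begin{itemize}
 \item the vertical lines $x_1=(m+1)w+i\ell$, for $0 \leq i \leq m$;
 \item the horizontal lines $x_2=w+r(\ell +2w)$, for $0 \leq r \leq m$, which we call \textit{trunks};
 \item for $0 \leq r<m$, the two horizontal lines at distances $w$ and $w+\ell$ above trunk $r$.
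\end{itemize}
We call the union of these lines the \textit{skeleton}, and their intersection points \textit{nodes}.
The skeleton has at most $Cm\ell'$ vertices, and it cuts the square into rectangles with sides of length at least $w$.

Between each two successive trunks there is a row of $m$ squares of side $\ell$, bounded by the lines of the first and third kinds.
We place a copy of the $k$-block on each of them.
We reflect the copies so that the horizontal side on which $h_k \geq 0$ faces the trunk with odd $r$, and so that neighbors in a row are mirror images.
Neighboring copies then agree on their common side.

At the node where trunk $r$ meets the vertical line $i$, we put
\begin{align*}
 h_{k+1}:=
 \begin{cases}
  (2+i)M, & r \text{ odd},\\
  -(2+m-i)M, & r \text{ even}.
 \end{cases}
\end{align*}
On the outer boundary we use \eqref{eq:boundary} at level $k+1$.
On each rectangle that is not a copy, we interpolate the four corner values bilinearly.
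This agrees with the copies and with the outer boundary, since \eqref{eq:boundary} is affine on each side.

At interior nodes $|h_{k+1}| \leq (m+2)M$.
At boundary nodes other than the corners, $|h_{k+1}| \geq M'w/\ell' \geq (m+3)M$, with positive sign on the right side and negative sign on the left side.
Hence the values at two adjacent nodes, not both on the boundary, differ by at least $M$.
So $|\nabla h_{k+1}| \geq M/\ell'$ on every skeleton edge not lying in the boundary.

Moreover, every interior node is adjacent to a higher node and to a lower node.
For a corner of a copy, these are the nodes directly above and below it.
For a node on an odd trunk, they are the next node to the right and a corner of a copy.
For a node on an even trunk, they are a corner of a copy and the next node to the left.
Consequently, every interior vertex of the skeleton is joined to the boundary by a strictly increasing path and by a strictly decreasing path in the skeleton.

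Provisionally, give conductance one to all edges whose conductance is not inherited from a copy.
Bilinear functions are discrete harmonic, so $h_{k+1}$ is harmonic off the skeleton.
For an interior vertex $z$ of the skeleton, let $\rho (z):=\sum_{y \sim z} a(z,y)\nabla h_{k+1}(z,y)$ be the net current into $z$.
On the edges of provisional conductance one we have $|\nabla h_{k+1}| \leq 2M'/w$.
Therefore
\begin{align*}
 \Sigma :=\sum_z |\rho (z)| \leq m^2F+Cm\ell'M'/w \leq m^2F+C_0m^3M'
\end{align*}
for an absolute constant $C_0$.

If $\rho (z)>0$, follow a strictly decreasing skeleton path from $z$ until it first reaches the boundary.
Add $|\rho (z)|/|\nabla h_{k+1}(e)|$ to the conductance of each edge $e$ of this path.
This removes the imbalance at $z$ and changes it at no other interior vertex.
If $\rho (z)<0$, do the same with a strictly increasing path.
After this has been done for every $z$, the function $h_{k+1}$ is harmonic at all interior vertices, and
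\begin{align*}
 F' \leq \Sigma +8\ell'M'/w \leq m^2F+(C_0+16)m^3M'.
\end{align*}
Since $M' \geq 2m^3M$, induction gives $F_k \leq 2(C_0+16)m_k^3M_k$ for all $k$.
Hence $\Sigma \leq Cm^3M' \leq Cm^6M$.
Only skeleton edges have been modified, and on them
\begin{align*}
 1 \leq a \leq 1+\Sigma\,\ell'/M \leq Cm^6\ell',
\end{align*}
as required.
\end{proof}

Lemma \ref{lem:limit} and Propositions \ref{prop:small} and \ref{prop:large} prove Theorem \ref{thm:sharp}.

\end{document}
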